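\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\disc}{\operatorname{disc}}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
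\newcommand{\bbP}{\mathbb{P}}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}

\begin{document}

\begin{center}
{\LARGE\bf Polyhedral nef cones and automorphisms\\[2mm]
of hyperk\"ahler manifolds}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Amerik, Soldatenkov and Verbitsky proved that the polarized hyperk\"ahler
manifolds with Picard number $\geq 3$ and finite birational automorphism group
lie on finitely many special subvarieties of their moduli space. They also found
a strongly dense family of divisors whose general members have automorphisms of
infinite order. We give a shorter proof, based on Hadamard's inequality for the
walls of the nef cone and on a congruence modulo the square of one prime.
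The proof requires only $b_2\geq 5$ and works with biregular automorphisms
throughout. As a consequence, the fibres with infinite biregular automorphism
group are dense in every non-isotrivial polarized family, which settles a
question raised by the same authors.
\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a simpler proof of the main theorem of Amerik, Soldatenkov and
Verbitsky \cite[Theorem 1.1]{ASV}. Fix a deformation class of hyperk\"ahler
manifolds and a polarization class $h$, and let $\MM_h$ be the corresponding
moduli space (see Section \ref{sec_hk}). Following \cite{ASV}, we say that a
family of divisors in $\MM_h$ is \emph{strongly dense} if its union has dense
preimage under every non-constant holomorphic map from the unit disc $\Delta$
to $\MM_h$. We prove the theorem in the following form.

\begin{theorem}\label{thm_main}
Let $b_2\geq 5$. One can find special subvarieties $\XX_1,\ldots,\XX_m$ and
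special divisors $\YY_j$, $j\in\bbN$, of $\MM_h$ for which the following holds.
\begin{enumerate}
\item If $[M]\in\MM_h$, $\rk\NS(M)\geq 3$ and $\Aut(M)$ is finite, then exactly
one index $i$ satisfies the two conditions:
\begin{enumerate}
\item $[M]\in\XX_i$;
\item $\NS(M')$ is isometric to $\NS(M)$ for very general $[M']\in\XX_i$.
\end{enumerate}
\item The divisors $\YY_j$ form a strongly dense family.
\item For each $j$, the set $\YY_j^\circ=\YY_j\setminus\bigcup_i\XX_i$ is
Zariski open and dense in $\YY_j$, and every $M$ with $[M]\in\YY_j^\circ$
has a biregular automorphism of infinite order.
\end{enumerate}
\end{theorem}

In \cite{ASV} one assumes $b_2\geq 6$, the first part concerns manifolds whose
birational automorphism group $\Bir(M)$ is finite, and the open sets
$\YY_j^\circ$ are not specified. Since $\Aut(M)\subset\Bir(M)$, Theorem
\ref{thm_main} contains their statement.

The original proof uses a different tool for each part. The first part rests on
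the finiteness theorem for reflective lattices of Nikulin \cite{N2} and Vinberg
\cite{Vi}; Nikulin's theorem had been applied in the same way in
\cite[Proposition 2.6]{DORV}. For the second part, a sequence of binary lattices
is built with the help of Meyer's theorem, and the density of the resulting
divisors comes from homogeneous dynamics \cite{AV3}. The third part requires
universal families and a Hilbert scheme argument. The subsequent paper
\cite{DOORV} keeps the same approach.

We need none of these steps. If $\Aut(M)$ is finite, the nef cone of $M$ is
polyhedral. Looking at the facet farthest from a given point, we bound the
discriminant of $\NS(M)$ directly, and this gives the first part. The idea of
taking the farthest facet is Nikulin's (see Remark \ref{rem_nikulin}), but the
estimate we need is short and is proved here in full. For the second part we
define the divisors by a congruence condition. The directions of the vectors in
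a congruence class are dense, so Oguiso's approximation argument \cite{Og}
applies at once. The third part then follows from the first, because the first
is now a statement about $\Aut(M)$.

For the same reason we obtain the biregular version of
\cite[Corollary 1.2]{ASV}.

\begin{corollary}\label{cor_main}
Let $\{M_t\}_{t\in B}$ be a smooth non-isotrivial family of polarized
hyperk\"ahler manifolds with $b_2\geq 5$ over a reduced irreducible complex
space. Then the points $t$ for which $\Aut(M_t)$ has an element of infinite
order are dense in $B$ in the analytic topology.
\end{corollary}

For K3 surfaces this is due to Oguiso \cite{Og}. The density of the fibres with
infinite $\Bir(M_t)$ was shown in \cite{DORV} for the known deformation types
and in \cite{ASV} for $b_2\geq 6$, and \cite{DOORV} obtains birational
automorphisms of positive entropy. The question for $\Aut(M_t)$ is left open in
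\cite[Remark 1.3]{ASV}.

\subsection{Lattices}\label{sec_lat}

All lattices are integral and non-degenerate. We write $(\cdot,\cdot)$ for the
bilinear form, put $q(x)=(x,x)$, and let $\disc\bbL$ be the absolute value of
the Gram determinant of $\bbL$. A lattice \emph{represents} $n$ if $q(x)=n$ for
one of its non-zero vectors. It is \emph{Lorentzian} if its signature is
$(1,\rk\bbL-1)$. In that case $\CC\subset\bbL\otimes\bbR$ denotes one of the two
components of $\{q>0\}$. We will use three elementary properties of this
signature: $\overline{\CC}$ contains no line; the sum of two linearly
independent vectors of $\overline{\CC}$ lies in $\CC$; and $q$ is negative
semidefinite on $x^\perp$ for every non-zero $x\in\overline{\CC}$.

We also use two classical finiteness theorems. Lattices of bounded rank and
discriminant fall into finitely many isometry classes
\cite[Chapter 9, Theorem 1.1]{Ca}. The primitive embeddings of a given lattice
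into a lattice $\bbL$ fall into finitely many $\rmO(\bbL)$-orbits
\cite[Satz 30.2]{Kn}.

\subsection{Moduli spaces and ample cones}\label{sec_hk}

Our setting is that of \cite[Section 1.2]{ASV}; for the foundations see
\cite{Hu,Ma,Ve}. Hyperk\"ahler means irreducible holomorphic symplectic.
Let $\Lambda$ be the second integral cohomology of the manifolds in our
deformation class, with the Beauville--Bogomolov--Fujiki form $q$.
The class $h\in\Lambda$ is primitive with $d=q(h)>0$. Its orthogonal
complement $\Lambda_h$ has signature $(2,b_2-3)$, and the period domain is
$$
\DD_h=\{x\in\bbP(\Lambda_h\otimes\bbC)\mid q(x)=0,\ (x,\bar x)>0\}.
$$
(One may keep both of its connected components or fix one; the proofs are the
same.) The stabilizer $\Mon_h$ of $h$ in the monodromy group is a subgroup of
finite index in $\rmO(\Lambda_h)$, and $\MM_h=\DD_h/\Mon_h$ is a
quasi-projective variety \cite{BB}. Let $\sigma\colon\DD_h\to\MM_h$ be the
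quotient map. A marked manifold $M$ on which $h$ has type $(1,1)$ is projective
and has a period $x\in\DD_h$. We write $[M]=\sigma(x)$, and the marking
identifies $\NS(M)$ with $\NS(x)=\Lambda\cap x^\perp$. Every point of $\MM_h$
arises in this way.

For a primitive Lorentzian sublattice $\bbL\subset\Lambda$ containing $h$, put
$$
\DD_\bbL=\{x\in\DD_h\mid \bbL\subset\NS(x)\},\qquad \XX_\bbL=\sigma(\DD_\bbL).
$$
The sets $\XX_\bbL$ are the \emph{special subvarieties}. Each $\XX_\bbL$ is
Zariski closed of pure codimension $\rk\bbL-1$ and depends only on the
$\Mon_h$-orbit of $\bbL$. For very general $x\in\DD_\bbL$ one has
$\NS(x)=\bbL$.

The remaining geometric input consists of three known facts. Here $\CC$ is the
component of the positive cone of $\NS(M)$ that contains the ample classes, and
$\Nef(M)$ is the closure of the ample cone.

\begin{theorem}\label{thm_known}
Let $b_2\geq 5$. There is an integer $N\geq 1$ such that every projective
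manifold $M$ in the deformation class has the following properties.
\begin{enumerate}
\item[(i)] The ample cone is a connected component of
$\CC\setminus\bigcup_z z^\perp$, where $z$ runs over a set of vectors of
$\NS(M)$, the primitive MBM classes, which satisfy $-N\leq q(z)<0$
\textup{(\cite[Theorem 6.2]{AV1}, \cite[Corollary 1.4]{AV3})}.
\item[(ii)] The ample cone is covered by the $\Aut(M)$-translates of a rational
polyhedral cone contained in $\Nef(M)$ \textup{(\cite[Theorem 1.3]{MY}, whose
hypothesis is the boundedness in (i))}.
\item[(iii)] The action of $\Aut(M)$ on $H^2(M,\bbZ)$ has finite kernel
\textup{(\cite[Proposition 9.1]{Hu})}.
\end{enumerate}
\end{theorem}

We fix $N$ from now on, and call the hyperplanes $z^\perp$ in (i)
\emph{walls}. Since $\mathrm{GL}_n(\bbZ)$ has a torsion-free subgroup of finite
index, (iii) shows that $\Aut(M)$ has an element of infinite order as soon as
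it is infinite.

\begin{remark}
Theorem \ref{thm_known} has the same sources as the geometric input of
\cite{ASV}, namely the bound $N$ and \cite[Section 6]{Ma}. Indeed, Markman and
Yoshioka prove (ii) by cutting the fundamental domain of
\cite[Theorem 6.25]{Ma} along the finitely many walls that cross it. For an
arbitrary deformation class, the existence of $N$ is itself proved in
\cite{AV3} by homogeneous dynamics. Both \cite{ASV} and this note take that
bound as known; what we avoid is the further use of dynamics for strong density.
\end{remark}

\section{Subvarieties in the moduli space}\label{sec_subvar}

\subsection{The locus of bounded discriminant}\label{sec_locus}

A \emph{facet} of a polyhedral cone is a face of codimension one.

\begin{lemma}\label{lem_cone}
Let $\bbL$ be a Lorentzian lattice of rank $\rho\geq 3$, and let
$P\subset\overline{\CC}$ be a polyhedral cone with non-empty interior. Suppose
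that each facet of $P$ is orthogonal to some $z\in\bbL$ with $-N\leq q(z)<0$.
Then $\disc\bbL\leq(9N)^\rho$.
\end{lemma}

\begin{proof}
Choose such vectors $z_0,\ldots,z_k$, one for each facet, with $(z_i,\cdot)\geq 0$
on $P$, and put $e_i=z_i/\sqrt{-q(z_i)}$. Fix $o\in P$ with $q(o)=1$, put
$a_i=(o,e_i)\geq 0$, and number the facets so that $a_0$ is the largest of
the $a_i$. Let
$$
F=P\cap e_0^\perp,\qquad I=\{i\mid F\cap e_i^\perp\neq\{0\}\}.
$$

The vectors $e_i$, $i\in I$, span $\bbL\otimes\bbR$. Indeed, $F$ contains no
line and has dimension $\rho-1\geq 2$, so it has two extremal rays spanning
different lines. Each of these rays is a face of $P$, so its span is the
intersection of the hyperplanes $e_i^\perp$ that contain it, and all these have
$i\in I$. A vector orthogonal to all $e_i$, $i\in I$, therefore lies on both
lines and is zero.

For $i\in I$, the vectors $e_0$ and $e_i$ are orthogonal to a common non-zero
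vector of $\overline{\CC}$. They thus lie in a negative semidefinite subspace,
and $|(e_0,e_i)|\leq 1$ by the Cauchy--Schwarz inequality. The vector
$u=(o+a_0e_0)/\sqrt{1+a_0^2}$ satisfies $q(u)=1$ and
$$
|(u,e_i)|\leq\frac{a_i+a_0}{\sqrt{1+a_0^2}}\leq 2\qquad\text{for all } i\in I.
$$

Consider the form $q_u(x)=2(x,u)^2-q(x)$. It is obtained from $q$ by changing
the sign on $u^\perp$. Hence it is positive definite, and in any basis its Gram
determinant agrees with that of $q$ up to sign. For $i\in I$ we have
$q_u(e_i)\leq 9$, so $q_u(z_i)\leq 9N$. Choose $\rho$ linearly independent
vectors among these $z_i$, and let $\bbL'\subset\bbL$ be the sublattice they
generate. Hadamard's inequality for $q_u$ gives
$\disc\bbL\leq\disc\bbL'\leq(9N)^\rho$.
\end{proof}

\begin{remark}\label{rem_nikulin}
In hyperbolic terms, $e_0^\perp$ is the bounding hyperplane farthest from $o$,
and $u$ is the projection of $o$ to it. This choice is the starting point of
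Nikulin's method of narrow parts of polyhedra \cite{N1}; see also
\cite[Section 2]{Bo}. Nikulin applied the method to nef cones of surfaces in
\cite[Lemma 1.1]{N3}. Lemma \ref{lem_cone} is a version of his result that
retains only the bound on the discriminant. It involves no reflections, so it
applies to all the walls of the ample cone, divisorial or not.
\end{remark}

\begin{proposition}\label{prop_finite}
Let $M$ be a projective manifold in our deformation class with $\Aut(M)$ finite,
and let $\rho=\rk\NS(M)$.
\begin{enumerate}
\item If $\rho=2$, then $\NS(M)$ represents one of the numbers $0,-1,\ldots,-N$.
\item If $\rho\geq 3$, then $\disc\NS(M)\leq(9N)^\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{thm_known}(ii), the convex cone $\Nef(M)\subset\overline{\CC}$
is a finite union of rational polyhedral cones, so it is rational polyhedral.
Suppose that one of its facets $F$ meets $\CC$. By Theorem \ref{thm_known}(i),
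the non-empty open subset $F\cap\CC$ of $F$ is covered by the countably many
walls, so $F$ lies in one of them.

If $\rho=2$, a facet is a rational ray. Either it is isotropic or it lies in a
wall, and the first claim follows. If $\rho\geq 3$, every facet contains two
linearly independent vectors and hence meets $\CC$. Thus Lemma \ref{lem_cone}
applies to $P=\Nef(M)$.
\end{proof}

Let $\BB$ be the set of primitive Lorentzian sublattices $\bbL\subset\Lambda$
such that
$$
h\in\bbL,\qquad \rk\bbL\geq 3,\qquad \disc\bbL\leq(9N)^{\rk\bbL}.
$$

\begin{lemma}\label{lem_orbits}
The group $\Mon_h$ has finitely many orbits on $\BB$.
\end{lemma}

\begin{proof}
A lattice $\bbL\in\BB$ is determined by the primitive sublattice
$\bbK=\bbL\cap\Lambda_h$ of $\Lambda_h$. The kernel of the map
$\bbL\to\bbZ/d\bbZ$, $x\mapsto(x,h)$, is $\bbZ h\oplus\bbK$. This sublattice
therefore has index at most $d$, and $\disc\bbK\leq d\cdot\disc\bbL$ is bounded.
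By the two finiteness theorems of Section \ref{sec_lat}, the sublattices $\bbK$
lie in finitely many orbits of $\rmO(\Lambda_h)$, hence in finitely many orbits
of its finite index subgroup $\Mon_h$.
\end{proof}

\begin{definition}\label{def_X}
Let $\XX_1,\ldots,\XX_m$ be the subvarieties $\XX_\bbL$, $\bbL\in\BB$, listed
without repetition. Their union takes the place of the Nikulin--Vinberg locus
of \cite{ASV}.
\end{definition}

\subsection{Binary lattices and their divisors}\label{sec_div}

We want binary lattices containing $h$ that violate the first conclusion of
Proposition \ref{prop_finite}. As in \cite[Section 3]{AV2} and
\cite[Proposition 2.3]{ASV}, small values of $q$ will be excluded by a local
obstruction. A single prime suffices for all our lattices.

By Dirichlet's theorem there is a prime $p\nmid\disc\Lambda_h$ with
$$
p\equiv-1\pmod{8d\cdot N!}.
$$
Since $p\equiv-1\pmod 8$, the number $2$ is a square modulo $p$ and $-1$ is not.
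For an odd prime $\ell$ dividing $d\cdot N!$, quadratic reciprocity gives
$\left(\frac{\ell}{p}\right)=\left(\frac{-p}{\ell}\right)=1$. Consequently,
\begin{equation}\label{eq_residues}
\left(\frac{d}{p}\right)=1,\qquad
\left(\frac{-k}{p}\right)=-1\quad\text{for } 1\leq k\leq N.
\end{equation}
Put
$$
\VV=\{v\in\Lambda_h\mid q(v)\text{ is divisible by } p\text{ but not by } p^2\},
$$
and for $v\in\VV$ put $\bbL_v=\Lambda\cap(\bbQ h+\bbQ v)$.

\begin{lemma}\label{lem_binary}
The set $\VV$ contains a coset of $p^2\Lambda_h$. For $v\in\VV$, the lattice
$\bbL_v$ represents none of the numbers $0,-1,\ldots,-N$.
\end{lemma}

\begin{proof}
The set $\VV$ is invariant under translation by $p^2\Lambda_h$, so for the first
claim we need only one element. A quadratic form in at least three variables
over a finite field has a non-trivial zero. Hence $p\mid q(w)$ for some
$w\in\Lambda_h\setminus p\Lambda_h$. Since $p\nmid\disc\Lambda_h$, there is
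$w'\in\Lambda_h$ with $p\nmid(w,w')$. Then
$q(w+pw')\equiv q(w)+2p(w,w')\pmod{p^2}$, so $w$ or $w+pw'$ belongs to $\VV$.

Now let $x=\alpha h+\beta v\neq 0$ with $\alpha,\beta\in\bbQ$, so that
$q(x)=d\alpha^2+q(v)\beta^2$. The first summand is zero or has even $p$-adic
valuation, and the second is zero or has odd valuation. Hence $q(x)\neq 0$, and
its valuation is the smaller of the two. If $q(x)=-k$ with $1\leq k\leq N$, this
valuation is zero. Then $\alpha$ is a $p$-adic unit and
$-k\equiv d\alpha^2\pmod p$, contrary to \eqref{eq_residues}.
\end{proof}

\begin{definition}\label{def_Y}
Let $v_j$, $j\in\bbN$, be the vectors of $\VV$ with negative square. The
lattices $\bbL_{v_j}$ are Lorentzian of rank two, and we define the special
divisors $\YY_j=\XX_{\bbL_{v_j}}$.
\end{definition}

\begin{corollary}\label{cor_binary}
Let $[M]=\sigma(x)$, and suppose that $\NS(x)$ contains a vector $v\in\VV$.
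If $\Aut(M)$ is finite, then $\NS(x)\in\BB$.
\end{corollary}

\begin{proof}
The lattice $\NS(x)$ contains $\bbL_v$. If it had rank two, it would equal
$\bbL_v$, and Lemma \ref{lem_binary} would contradict the first part of
Proposition \ref{prop_finite}. So its rank is at least three, and the second
part applies.
\end{proof}

\subsection{Strong density of the divisors}\label{sec_density}

The next argument is the one used by Oguiso \cite{Og} for the density of the
jumping points of the Picard number, with a coset in place of the whole lattice.

\begin{proposition}\label{prop_density}
Let $f\colon\Delta\to\DD_h$ be holomorphic and non-constant. Then for some $j$
the hyperplane $v_j^\perp$ meets $f(\Delta)$ but does not contain it.
\end{proposition}

\begin{proof}
Shrinking $\Delta$, write $f(t)=[\omega(t)]$ with
$\omega\colon\Delta\to\Lambda_h\otimes\bbC$ holomorphic. Let
$V_t\subset\Lambda_h\otimes\bbR$ be the positive definite plane spanned by the
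real and imaginary parts of $\omega(t)$. For $w\in\Lambda_h\otimes\bbR$ put
$\varphi_w(t)=(w,\omega(t))$.

If $\varphi_w$ vanished identically for all $w\in V_0^\perp$, then $f$ would
take values in $\DD_h\cap\bbP(V_0\otimes\bbC)$, which has at most two points.
So there is a real vector $w$ with $\varphi_w(0)=0$ and
$\varphi_w\not\equiv 0$.

Since $\VV$ contains a coset of $p^2\Lambda_h$, we can choose $w_n\in\VV$ such
that the sequence $w_n-nw$ is bounded. Then $\varphi_{w_n}/n\to\varphi_w$
uniformly on compact sets. For large $n$, the function $\varphi_{w_n}$ is
therefore not identically zero, and by Hurwitz's theorem it vanishes at some
$t\in\Delta$. The non-zero vector $w_n$ lies in the negative definite space
$V_t^\perp$, so it is one of the $v_j$.
\end{proof}

\section{Proofs}\label{sec_proofs}

\subsection{Proof of Theorem \ref{thm_main}}

Take the subvarieties $\XX_i$ and the divisors $\YY_j$ of Definitions
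\ref{def_X} and \ref{def_Y}.

\begin{enumerate}
\item Write $[M]=\sigma(x)$ and $\bbL=\NS(x)$. By Proposition \ref{prop_finite}
we have $\bbL\in\BB$, so $\XX_\bbL$ is one of the $\XX_i$. It satisfies (a) and
(b). Suppose that $\XX_{\bbL'}$ satisfies them too. By (a), after moving $\bbL'$
by $\Mon_h$ we have $x\in\DD_{\bbL'}$, that is, $\bbL'\subset\bbL$. By (b), the
two lattices have the same rank. They are primitive, so $\bbL'=\bbL$ and
$\XX_{\bbL'}=\XX_\bbL$.

\item Let $f\colon\Delta\to\MM_h$ be non-constant and let $U\subset\Delta$ be a
small disc. We must show that $f(U)$ meets some $\YY_j$. Locally $\sigma$ is a
quotient by a finite group, so the analytic set
$\{(t,x)\in U\times\DD_h\mid f(t)=\sigma(x)\}$ maps onto $U$ with discrete
fibres and has dimension one. A disc in it gives holomorphic maps
$g\colon\Delta\to U$ and $\tilde f\colon\Delta\to\DD_h$ with $g$ non-constant
and $\sigma\circ\tilde f=f\circ g$. Then $\tilde f$ is non-constant. By
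Proposition \ref{prop_density} its image meets some $\DD_{\bbL_{v_j}}$, and
hence $f(U)$ meets $\YY_j$.

\item The finite union $\bigcup_i\XX_i$ is Zariski closed of codimension at
least two, so $\YY_j^\circ$ is Zariski open and dense in $\YY_j$. Let
$[M]\in\YY_j^\circ$, and write $[M]=\sigma(x)$ with $v_j\in\NS(x)$. If $\Aut(M)$
were finite, Corollary \ref{cor_binary} would give $\NS(x)\in\BB$, and $[M]$
would lie on one of the $\XX_i$. So $\Aut(M)$ is infinite, and it has an element
of infinite order by Section \ref{sec_hk}. \qed
\end{enumerate}

\subsection{Proof of Corollary \ref{cor_main}}

Replacing $B$ by its smooth locus, we may assume that it is a connected
manifold. By the local Torelli theorem the period map is non-constant. Hence
every non-empty open subset of $B$ contains a disc $\Delta$ over which the
family has a non-constant period map $f\colon\Delta\to\DD_h$. It suffices to
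find one $t\in\Delta$ with $\Aut(M_t)$ infinite.

Let $\bbS=\bigcap_{t\in\Delta}\NS(f(t))$, a primitive sublattice of $\Lambda$.
A vector of $\Lambda\setminus\bbS$ is orthogonal to $f(t)$ only for a discrete
set of $t$, so $\NS(f(t_0))=\bbS$ for some $t_0$. Let $\ZZ$ be the union of the
$\XX_\bbL$ with $\bbL\in\BB$ and $\rk\bbL>\rk\bbS$. This set does not contain
$[M_{t_0}]$, and it is closed by Lemma \ref{lem_orbits}. Shrinking $\Delta$
around $t_0$, we may assume that $[M_t]\notin\ZZ$ for all $t\in\Delta$.

By Proposition \ref{prop_density} there are $j$ and $t\in\Delta$ with
$v_j\in\NS(f(t))\setminus\bbS$. In particular $\rk\NS(f(t))>\rk\bbS$. If
$\Aut(M_t)$ were finite, Corollary \ref{cor_binary} would give
$\NS(f(t))\in\BB$ and hence $[M_t]\in\ZZ$, a contradiction. \qed

\end{document}
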